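\documentclass[12pt]{article}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{notation}[theor]{Notation}
\newtheorem{rem}[theor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dis}{\mathbf{d}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\conv}{conv}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Coorbit Representations for Compact Groups:\\
Generic Stability and Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a compact group act orthogonally on a finite dimensional real vector space. When the group is finite, Balan and Tsoukanis proved that every injective coorbit embedding of the orbit space is bi-Lipschitz. We prove that, for every compact group, $2c-d_G$ generic windows give a bi-Lipschitz coorbit embedding, where $c$ is the dimension of the orbit space and $d_G$ is the dimension of the space of fixed vectors. This number cannot be lowered in general. For max filter banks of any size, we show that injectivity implies stability if it persists under small perturbations of the windows, and that injectivity alone does not. For a finite group of order $N$, we lower the known distortion bound for Gaussian max filter banks from $O(N^{5/2}\sqrt{\log N})$ to the optimal $O(N\sqrt{\log N})$.
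\end{abstract}

\section{Introduction}

Data in machine learning and signal processing are often determined only up to the action of a group $G$. To process them with Euclidean methods one needs an invariant feature map that distinguishes orbits and preserves their distances up to constant factors. Sorted coorbits form a family of such maps, which includes the \emph{max filter banks} of \cite{CIMP} and generalizes the sorting embeddings of \cite{BHS}. This paper studies their stability when $G$ is an arbitrary compact group.

For finite groups the qualitative theory is well developed. The main theorem of Balan and Tsoukanis \cite{BT} says that an injective coorbit embedding is bi-Lipschitz. Their companion paper \cite{BTinj} obtains injectivity from $2d-d_G$ generic windows, where $d$ is the dimension of the space and $d_G$ that of the fixed subspace. The stability theorem was later extended to linear images of sorted vectors \cite{BTW}, and to all homogeneous piecewise linear invariants (see \cite{SDDA} and \cite{T}).

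Coorbit maps of infinite groups are usually not piecewise linear, and less is known about them. Mixon and Qaddura \cite{MQ} proved that $2d$ generic max filters separate the orbits of any compact group. In \cite{MQ2} they defined coorbit embeddings for compact groups, and obtained stability when the quotient of the unit sphere is a Riemannian orbifold. Qaddura \cite{Q} showed that more than $2\chi(G)(c-1)$ generic max filters are locally bi-Lipschitz at orbits of maximal dimension, and globally bi-Lipschitz when all nonzero orbits have that dimension. Here $c$ is the dimension of the orbit space and $\chi(G)\geq1$ is a maximal index of stabilizers. Problem 32 of \cite{Q} asks, for a general compact group:
\begin{itemize}
\item[(a)] whether sufficiently many generic max filters are always bi-Lipschitz;
\item[(b)] whether an injective max filter bank is always bi-Lipschitz.
\end{itemize}
Question (b) goes back to \cite{CIMP} and is also listed as open in \cite{BDMQV}.

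We answer (a) positively, for all coorbit embeddings and with no factor $\chi(G)$. The answer to (b) is negative, but we prove that the exceptional windows always lie in an algebraic hypersurface. Our method is to differentiate with respect to the windows. It needs no analysis of the singular orbits, and it also improves the known distortion bound for finite groups.

The remainder of this section fixes notation and states the results. Section 2 proves the two stability theorems. Section 3 gives examples which show that their hypotheses are needed. Section 4 treats Gaussian windows for finite groups. Section 5 derives dimension reduction and universality.

\subsection{Notation}

We keep close to the notation of \cite{BT}. Throughout, $\Vc$ is a real inner product space of dimension $d\geq2$, and $G$ is a closed subgroup of $O(\Vc)$ with connected components $K_1,\dots,K_N$. Thus $N=|G|$ when $G$ is finite. We write $[x]=Gx$ for the orbit of $x$, $x\sim y$ if $[x]=[y]$, and $[p]=\{1,\dots,p\}$ for an integer $p$. The orbit space $\hat\Vc$ carries the metric
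\[
\dis([x],[y])=\min_{g\in G}\norm{x-gy}.
\]
Let $V_G$ be the subspace of vectors fixed by $G$, and set
\[
d_G=\dim V_G,\qquad c=d-\max_{x\in\Vc}\dim[x].
\]
A $G$-invariant map $\Psi:\Vc\to\R^m$ induces a map $\hat\Psi$ on $\hat\Vc$. We call $\hat\Psi$ \emph{bi-Lipschitz}, or \emph{stable}, if there are $0<a\leq b<\infty$ with
\[
a\dis([x],[y])\leq\norm{\Psi(x)-\Psi(y)}\leq b\dis([x],[y]),\qquad x,y\in\Vc.
\]
The least possible ratio $b/a$ is the \emph{distortion}. A property holds for \emph{generic} points of a real vector space if it holds outside the zero set of a nonzero polynomial.

\begin{notation}
For $w,x\in\Vc$ and $j\in[N]$, let $\Phi_{w,j}(x)$ be the $j$-th largest, counted with multiplicity, of the numbers
\[
\max_{g\in K_k}\ip{gw}{x},\qquad k\in[N].
\]
Given windows $\bw=(w_1,\dots,w_p)\in\Vc^p$ and a set $S\subset[N]\times[p]$ with $m$ elements, the coorbit embedding is
\[
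\Phi_{\bw,S}:\Vc\to\R^m,\qquad
\Phi_{\bw,S}(x)=\big(\Phi_{w_i,j}(x)\big)_{(j,i)\in S}.
\]
We put $S_i=\{j:(j,i)\in S\}$. The choice $S=\{1\}\times[p]$ gives the max filter bank
\[
\Phi_{\bw,\max}(x)=\Big(\max_{g\in G}\ip{gw_i}{x}\Big)_{i\in[p]}.
\]
\end{notation}

For finite $G$ this is the embedding of \cite{BT}. The extension to compact groups is the one introduced in \cite{MQ2}.

\subsection{Main results}

The first theorem answers question (a). It places no condition on the action.

\begin{theor}\label{generic}
Let $G\leq O(\Vc)$ be compact and let $p\geq 2c-d_G$. For generic $\bw\in\Vc^p$, the map $\hat\Phi_{\bw,S}$ is bi-Lipschitz for every $S\subset[N]\times[p]$ such that all $S_i$ are nonempty.
\end{theor}

For example, $6n-6$ generic max filters stably embed ordered clouds of $n\geq2$ points in $\R^3$ modulo $SO(3)$. For a circle action on $\mathbb C^n$ with nonzero weights, $4n-2$ suffice, however large the weights are.

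The second theorem carries the principle that injectivity implies stability over to compact groups. The number of windows is arbitrary.

\begin{theor}\label{robust}
Let $G\leq O(\Vc)$ be compact and let $p\geq1$.
\begin{enumerate}
\item If $\hat\Phi_{\bw',\max}$ is injective for all $\bw'$ in a neighborhood of $\bw\in\Vc^p$, then $\hat\Phi_{\bw,\max}$ is bi-Lipschitz.
\item For generic $\bw\in\Vc^p$, the map $\hat\Phi_{\bw,\max}$ is injective if and only if it is bi-Lipschitz.
\end{enumerate}
\end{theor}

The third theorem answers question (b), and shows that the threshold in Theorem \ref{generic} cannot be lowered.

\begin{theor}\label{sharp}
\mbox{}
\begin{enumerate}
\item There are injective max filter banks that are not bi-Lipschitz, both for $O(2)$ acting on $\R^2\oplus\R^2$ and for the circle acting on $\mathbb C^2\oplus\R$. There are none when $d\leq3$.
\item For all integers $e\geq0$ and $d\geq e+4$ there is a group $G\leq O(d)$ with $c=d$ and $d_G=e$ for which, with $p=2c-d_G-1$, the map $\hat\Phi_{\bw,\max}$ is not injective for any $\bw$ in some nonempty open subset of $\Vc^p$.
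\end{enumerate}
\end{theor}

For finite groups we obtain explicit Lipschitz constants.

\begin{theor}\label{gauss}
There is an absolute constant $C$ with the following properties. Let $w_1,w_2,\dots$ be independent standard Gaussian vectors in $\Vc$, and let $\bw=(w_1,\dots,w_p)$.
\begin{enumerate}
\item If $G$ is finite of order $N$ and $p\geq Cd\log(eN)$, then with probability at least $1-2e^{-p/32}$, for all $x\nsim y$,
\[
\frac{\sqrt p}{12N}\leq
\frac{\norm{\Phi_{\bw,\max}(x)-\Phi_{\bw,\max}(y)}}{\dis([x],[y])}
\leq4\sqrt{p\log(eN)}.
\]
In particular the distortion is at most $48N\sqrt{\log(eN)}$.
\item If $G$ is the group of cyclic shifts of $\R^N$, $N\geq3$, then almost surely the lower limit of the distortion as $p\to\infty$ is at least $C^{-1}N\sqrt{\log N}$.
\end{enumerate}
\end{theor}

\begin{cor}\label{conseq}
Let $G$ be compact, and let $\hat\Phi_{\bw,S}$ be bi-Lipschitz with lower constant $a$, as provided by Theorem \ref{generic} or Theorem \ref{robust}.
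\begin{enumerate}
\item For a generic linear map $\ell:\R^m\to\R^{2c-d_G}$, the map $\ell\circ\hat\Phi_{\bw,S}$ is bi-Lipschitz.
\item Each Lipschitz map $F$ from $\hat\Vc$ to a Hilbert space equals $T\circ\hat\Phi_{\bw,S}$ for a map $T$ on $\R^m$ with $\Lip(T)\leq\Lip(F)/a$. Each continuous map from $\hat\Vc$ to a locally convex space has such a factorization with $T$ continuous.
\end{enumerate}
\end{cor}

\begin{rem}
As $p\to\infty$, the distortion bound of \cite[Theorem 32]{MQ} has order $\chi^{3/2}N\sqrt{\log(eN)}$, where $\chi\leq N$ is the Voronoi characteristic of $G$. Theorem \ref{gauss} removes the factor $\chi^{3/2}$. Particular groups can do much better; see \cite{T} for the growth rates of the classical reflection groups.
\end{rem}

\begin{rem}
The proof of Theorem \ref{robust} uses the convexity of max filters. We do not know whether that theorem holds for every index set $S$ when $G$ is infinite.
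\end{rem}

\section{Stability for Compact Groups}

\subsection{Upper Lipschitz bound}

\begin{lem}\label{upper}
The function $(w,x)\mapsto\Phi_{w,j}(x)$ is $G$-invariant and positively homogeneous in each variable. For $v\in V_G$ we have $\Phi_{w,j}(x+v)=\Phi_{w,j}(x)+\ip wv$. Moreover,
\begin{equation}\label{equp}
|\Phi_{w,j}(x)-\Phi_{w,j}(y)|\leq\max_{g\in G}|\ip{gw}{x-y}|,
\end{equation}
and $\hat\Phi_{\bw,S}$ is Lipschitz with constant $\big(\sum_i|S_i|\,\norm{w_i}^2\big)^{1/2}$.
\end{lem}

\begin{proof}
Left and right translations permute the components of $G$, which gives invariance. Positive scaling multiplies all $N$ maxima by the same factor, and adding $v$ to $x$ adds $\ip wv$ to each of them. When $x$ is replaced by $y$, each maximum changes by at most the right side of \eqref{equp}, and hence so does the $j$-th largest. For the last claim, apply \eqref{equp} to representatives with $\norm{x-y}=\dis([x],[y])$.
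\end{proof}

\subsection{Lower Lipschitz bound}

We identify $\Vc$ with $\R^d$ and use the following standard facts about semialgebraic sets \cite{BCR,vdD}.

\begin{itemize}
\item[(S1)] A set defined by a first order formula in semialgebraic data is semialgebraic. So are the connected components of a semialgebraic set.
\item[(S2)] If $A\subset\R^n\times\R$ is semialgebraic, then the number of connected components of $\{s:(t,s)\in A\}$ is bounded independently of $t$.
\item[(S3)] A semialgebraic surjection has a semialgebraic right inverse.
\item[(S4)] A semialgebraic map on an open subset of $\R^n$ is $C^1$ on an open semialgebraic subset of full measure.
\item[(S5)] A semialgebraic subset of $\R^n$ has empty interior if and only if its dimension is less than $n$. In that case it lies in the zero set of a nonzero polynomial.
\item[(S6)] Dimension is additive under products, is unchanged by closure and by semialgebraic bijections, and does not increase under semialgebraic maps. If the fibers of a semialgebraic map $A\to B$ have dimension at most $k$, then $\dim A\leq\dim B+k$. The image of a $C^1$ semialgebraic map on an open set has dimension equal to the maximal rank of the differential.
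\end{itemize}
A compact group $G\leq O(\Vc)$ is a real algebraic set, and there is a polynomial map $\pi$ on $\Vc$ whose nonempty fibers are exactly the orbits \cite[Chapter 3, \S4]{OV}. By (S1), both $\Phi_{w,j}(x)$ and $\dis([x],[y])$ are semialgebraic functions of their two vector arguments.

\subsubsection{Coorbits as Functions of the Window}

We begin with a form of the envelope theorem. It does not require the maximizing group element to be unique.

\begin{lem}\label{envelope}
Let $\Omega\subset\R^n$ be open and semialgebraic, let $w,x:\Omega\to\Vc$ be semialgebraic maps, and let $j\in[N]$. For almost every $s\in\Omega$, the maps $w$, $x$ and $\psi=\Phi_{w,j}(x)$ are $C^1$ near $s$, and there is $g\in G$ such that, at $s$,
\[
d\psi=\ip{dw}{g^{-1}x}+\ip{gw}{dx}.
\]
\end{lem}

\begin{proof}
For each $s$ there is $g(s)\in G$ that satisfies $\psi(s)=\ip{g(s)w(s)}{x(s)}$ and maximizes $h\mapsto\ip{hw(s)}{x(s)}$ on its own component of $G$. By (S1) and (S3) we may take $g$ semialgebraic in $s$. By (S4), the maps $w,x,g$ are $C^1$ on an open set of full measure, where
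\[
d\psi=\ip{(dg)w}{x}+\ip{g\,dw}{x}+\ip{gw}{dx}.
\]
The components of the Lie group $G$ are open in $G$. Hence $g(s)$ is a critical point of $h\mapsto\ip{hw(s)}{x(s)}$ on $G$. Since $dg$ takes values in the tangent space of $G$ at $g(s)$, the first term vanishes.
\end{proof}

Next, in a semialgebraic family a uniformly small function has a small gradient on average. Estimates of this kind are classical in tame geometry \cite{YC}, and we include the short proof.

\begin{lem}\label{variation}
Let $T$ be a semialgebraic set, let $\Omega\subset\R^n$ be open and semialgebraic, and let $H:T\times\Omega\to\R$ be semialgebraic. There is $M>0$ such that, for every $t\in T$ and every open cube $Q\subset\Omega$ with sides of length $r$ parallel to the axes,
\[
\int_Q\norm{\nabla_sH(t,s)}\,ds\leq Mr^{n-1}\sup_{s\in Q}|H(t,s)|.
\]
\end{lem}

\begin{proof}
Fix $k\in[n]$, the parameter $t$, and all coordinates of $s$ except $s_k$. Consider the set of $s_k$ where $\partial H/\partial s_k$ exists and is positive, and the set where it exists and is negative. By (S1) and (S2), together they consist of at most $M_0$ intervals or points, where $M_0$ does not depend on what we have fixed. On each of these intervals $H$ is monotone. So the part of the interval that lies in $Q$ contributes at most $2\sup_Q|H(t,\cdot)|$ to the integral of $|\partial H/\partial s_k|$ in $s_k$. Integrating in the other coordinates and summing over $k$ gives the claim with $M=2nM_0$.
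\end{proof}

For max filters we use the abbreviations
\[
f(w,x)=\Phi_{w,1}(x)=\max_{g\in G}\ip{gw}{x},\qquad
D_{x,y}(w)=f(w,x)-f(w,y).
\]
The function $f$ is symmetric, continuous, and convex in each variable.

\begin{cor}\label{oscillation}
For all $x,y\in\Vc$,
\begin{equation}\label{eqgrad}
\norm{\nabla D_{x,y}(w)}\geq\dis([x],[y])\quad\text{for almost every }w\in\Vc.
\end{equation}
There is $\kappa>0$, depending only on the group $G\leq O(\Vc)$, such that for all $x,y$ and every closed ball $B$ of radius $r$,
\[
\max_{w\in B}|D_{x,y}(w)|\geq\kappa r\dis([x],[y]).
\]
\end{cor}

\begin{proof}
By Lemma \ref{envelope}, at almost every $w$ the gradient equals $g^{-1}x-h^{-1}y$ for some $g,h\in G$. This proves \eqref{eqgrad}. Now apply Lemma \ref{variation}, with parameter $t=(x,y)$, to a cube of side $2r/\sqrt d$ contained in $B$.
\end{proof}

The nonvanishing of this gradient was used in \cite{MQ} to prove generic injectivity. What matters here is that its size is at least the quotient distance.

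Finally, we count the parameters needed to describe a pair of orbits.

\begin{lem}\label{pairs}
There is a semialgebraic set $\Theta\subset\Vc\times\Vc$ with $\dim\Theta\leq2c-d_G-1$ such that $\dis([x],[y])=1$ on $\Theta$ and, for all $\bw$ and $S$,
\[
\left\{\frac{\Phi_{\bw,S}(x)-\Phi_{\bw,S}(y)}{\dis([x],[y])}:x\nsim y\right\}
=\big\{\Phi_{\bw,S}(x)-\Phi_{\bw,S}(y):(x,y)\in\Theta\big\}.
\]
\end{lem}

\begin{proof}
The points of $V_G^\perp$ whose orbits have the maximal dimension $d-c$ form a nonempty open subset of $V_G^\perp$. Since $\pi$ is constant on orbits, the differential of $\pi|_{V_G^\perp}$ has rank at most $(d-d_G)-(d-c)=c-d_G$ at these points. Its minors are polynomials, so the same bound holds everywhere. By (S6), $\dim\pi(V_G^\perp)\leq c-d_G$.

By (S3), some semialgebraic subset of the unit sphere of $V_G^\perp$ meets each orbit in that sphere exactly once. Let $R$ consist of $0$ and all positive multiples of its points. Then $\pi$ maps $R$ bijectively onto $\pi(V_G^\perp)$, so $\dim R\leq c-d_G$. Define
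\[
\Theta=\{(x,y)\in(R+V_G)\times R:\dis([x],[y])=1\}.
\]
The map $(t,x,y)\mapsto(tx,ty)$ is injective from $(0,\infty)\times\Theta$ into $(R+V_G)\times R$. Therefore $1+\dim\Theta\leq2(c-d_G)+d_G$.

Given $x\nsim y$, subtract from both vectors the projection of $y$ on $V_G$. Then move each of them within its orbit, into $R+V_G$ and $R$ respectively, and divide both by $\dis([x],[y])$. The resulting pair lies in $\Theta$. By Lemma \ref{upper}, none of these operations changes the difference quotient.
\end{proof}

\subsubsection{Positivity for Generic Windows}

The proof of Theorem \ref{generic} is by contradiction and has three steps.
\begin{itemize}
\item If stability fails on an open set of windows, we choose for each $\bw$ in that set a pair in $\Theta$ whose features are $\eps$-close.
\item The pair has fewer than $p$ degrees of freedom, so it cannot compensate for the motion of all $p$ windows. The difference of the features therefore has a large derivative in $\bw$.
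\item For small $\eps$ this contradicts Lemma \ref{variation}.
\end{itemize}
The second step is a quantitative counterpart of the dimension counts that give generic injectivity in \cite{BCE,DG,CIMP,BTinj}.

\begin{proof}[Proof of Theorem \ref{generic}]
The upper bound is Lemma \ref{upper}. Enlarging $S$ preserves a lower bound, and there are finitely many index sets. So it suffices to treat one fixed set $S=\{(j_i,i):i\in[p]\}$. By Lemma \ref{pairs}, the lower bound fails exactly on the semialgebraic set
\[
Z=\big\{\bw\in\Vc^p:\ \forall\eps>0\ \exists(x,y)\in\Theta,\
\norm{\Phi_{\bw,S}(x)-\Phi_{\bw,S}(y)}\leq\eps\big\}.
\]
By (S5) we need only show that $Z$ has empty interior. Suppose that it contains an open cube $Q\subset\R^{pd}$ with sides of length $r$ parallel to the axes.

\emph{Step 1.} By (S3) there is a semialgebraic map $(x,y):(0,1)\times Q\to\Theta$ such that the semialgebraic functions
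\[
H_i(\eps,\bw)=\Phi_{w_i,j_i}\big(x(\eps,\bw)\big)-\Phi_{w_i,j_i}\big(y(\eps,\bw)\big),\qquad i\in[p],
\]
satisfy $|H_i(\eps,\bw)|\leq\eps$.

\emph{Step 2.} Fix $\eps$. We claim that
\begin{equation}\label{eqbig}
\sum_{i=1}^p\norm{\nabla_{\bw}H_i(\eps,\bw)}\geq1\quad\text{for almost every }\bw\in Q.
\end{equation}
By Lemma \ref{envelope}, at almost every $\bw$ there are $g_i,h_i\in G$ such that the differential of $(H_1,\dots,H_p)$ in $\bw$ is $A+B:\Vc^p\to\R^p$, where
\[
(A\dot\bw)_i=\ip{\dot w_i}{g_i^{-1}x-h_i^{-1}y},\qquad
(B\dot\bw)_i=\ip{g_iw_i}{\dot x}-\ip{h_iw_i}{\dot y}.
\]
Here $(\dot x,\dot y)$ is the derivative of $(x,y)$ in the direction $\dot\bw$. Near the point considered, $(x,y)$ is a $C^1$ semialgebraic map into $\Theta$. By (S6) its differential has rank at most $\dim\Theta\leq p-1$, and hence so does $B$. Choose a unit vector $\lambda\in\R^p$ with $B^T\lambda=0$. Then
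\[
\Big\lVert\sum_{i=1}^p\lambda_i\nabla_{\bw}H_i\Big\rVert^2
=\norm{A^T\lambda}^2
=\sum_{i=1}^p\lambda_i^2\norm{g_i^{-1}x-h_i^{-1}y}^2
\geq\dis([x],[y])^2=1.
\]
Since $|\lambda_i|\leq1$, this implies \eqref{eqbig}.

\emph{Step 3.} Apply Lemma \ref{variation} to each $H_i$ with $T=(0,1)$, and let $M$ be the largest of the $p$ constants. Integrating \eqref{eqbig} over $Q$ gives
\[
r^{pd}\leq pMr^{pd-1}\eps\qquad\text{for all }\eps\in(0,1).
\]
As $M$ does not depend on $\eps$, this is impossible.
\end{proof}

\subsubsection{Positivity under Persistent Injectivity}

To prove Theorem \ref{robust} we turn an approximate collision $D_{x,y}(w_i)\approx0$ into an exact collision for nearby windows. This is immediate if $D_{x,y}$ changes sign near every $w_i$. The first lemma shows that otherwise $D_{x,y}$ has, up to a small error, one sign on all of $\Vc$. The second allows us to force a change of sign by moving $y$.

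\begin{lem}\label{onesided}
Suppose that $D_{x,y}>0$ on the closed ball of radius $r$ about $w_0$, and that $D_{x,y}(w_0)\leq\eps$. Then
\[
D_{x,y}(w)\geq-\frac{\eps}{r}\norm w\qquad\text{for all }w\in\Vc.
\]
\end{lem}

\begin{proof}
The function $k(w)=D_{x,y}(w)+\frac\eps r\norm{w-w_0}$ is at most $\eps$ at $w_0$ and exceeds $\eps$ on the boundary of the ball. So it has a local minimum at an interior point $w_*$. Choose $y_*\in[y]$ with $f(w_*,y)=\ip{w_*}{y_*}$, and put
\[
\tilde k(w)=f(w,x)-\ip{w}{y_*}+\frac\eps r\norm{w-w_0}.
\]
We have $\tilde k\geq k$, with equality at $w_*$. Thus the convex function $\tilde k$ has a local minimum, and it is therefore bounded below on $\Vc$. For each $w$,
\[
0\leq\lim_{t\to\infty}\frac{\tilde k(tw)}t=f(w,x)-\ip w{y_*}+\frac\eps r\norm w.
\]
To conclude, replace $w$ by $gw$, where $g\in G$ satisfies $\ip{gw}{y_*}=f(w,y)$.
\end{proof}

\begin{lem}\label{raise}
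For each $\bw\in\Vc^p$ there is $C_{\bw}>0$ with the following property. If $|D_{x,y}(w_i)|\leq\eps$ for all $i\in[p]$, then there is $y'\in\Vc$ such that
\[
\norm{y'-y}\leq C_{\bw}\eps\qquad\text{and}\qquad D_{x,y'}(w_i)\leq0\quad\text{for all }i\in[p].
\]
\end{lem}

\begin{proof}
Let $u_i$ be the projection of $w_i$ on $V_G^\perp$, and let $I=\{i:u_i\neq0\}$. Note that $f(w_i,z)=f(u_i,z)+\ip{w_i-u_i}{z}$.

\emph{Claim.} If $I\neq\emptyset$, there is $\gamma>0$ such that for every $z\in\Vc$ some unit vector $v\in V_G^\perp$ satisfies
\begin{equation}\label{eqraise}
f(u_i,z+tv)\geq f(u_i,z)+\gamma t,\qquad t\geq0,\ i\in I.
\end{equation}

For nonempty $J\subset I$, let $W_J\subset V_G^\perp$ be the span of the orbits $[u_i]$, $i\in J$, and let $P_J$ be the orthogonal projection on $W_J$. The continuous function $g\mapsto\ip{gu_i}z$ has Haar mean zero. Hence $f(u_i,z)\geq0$, with equality only when $z$ is orthogonal to $[u_i]$. It follows that $\sum_{i\in J}f(u_i,z)$, which depends only on $P_Jz$, is positive on the unit sphere of $W_J$. By compactness and homogeneity there is $\beta>0$ such that
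\[
\sum_{i\in J}f(u_i,z)\geq\beta\norm{P_Jz}\qquad\text{for all }z\text{ and }J.
\]

Let $U$ be the dense set of those $z$ for which all $P_Jz$ are nonzero. For $z\in U$ and $i\in I$, choose $q_i(z)\in[u_i]$ with $\ip{q_i(z)}z=f(u_i,z)$. We show that the distance from $0$ to $\conv\{q_i(z):i\in I\}$ is bounded below on $U$ by some $\gamma>0$. If not, there are $z_n\in U$ and probability vectors $\lambda^n$ with $\sum_i\lambda_i^nq_i(z_n)\to0$. Pass to a subsequence on which $\lambda^n\to\lambda$, and let $J$ be the support of $\lambda$. The vectors $q_i(z_n)$ are bounded, so $\sum_{i\in J}\lambda_iq_i(z_n)\to0$. On the other hand $q_i(z_n)\in W_J$ for $i\in J$, and therefore
\[
\Big\langle\sum_{i\in J}\lambda_iq_i(z_n),\frac{P_Jz_n}{\norm{P_Jz_n}}\Big\rangle
=\frac{\sum_{i\in J}\lambda_if(u_i,z_n)}{\norm{P_Jz_n}}
\geq\beta\min_{i\in J}\lambda_i>0.
\]
This is a contradiction.

For $z\in U$, let $q$ be the point of least norm in $\conv\{q_i(z):i\in I\}$, and let $v=q/\norm q$. Then $\ip{q_i(z)}v\geq\norm q\geq\gamma$, and \eqref{eqraise} follows from $f(u_i,z+tv)\geq\ip{q_i(z)}{z+tv}$. For arbitrary $z$, approximate $z$ by points of $U$ and take a limit point of the corresponding unit vectors. This proves the Claim.

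Now let $u\in V_G$ be the projection of $x-y$ on the span of $\{w_i:i\notin I\}$. For $i\notin I$ we have $\ip{w_i}u=D_{x,y}(w_i)$. These inner products determine $u$ linearly, so $\norm u\leq C_1\eps$ with $C_1$ depending only on $\bw$. By Lemma \ref{upper},
\[
D_{x,y+u}(w_i)=D_{x,y}(w_i)-\ip{w_i}u.
\]
This number is zero for $i\notin I$. For $i\in I$ it is at most $C_2\eps$, where $C_2=1+C_1\max_i\norm{w_i}$. If $I$ is empty, take $y'=y+u$. Otherwise apply the Claim at $z=y+u$ and take $y'=y+u+(C_2\eps/\gamma)v$. Since $v\perp V_G$, this last move leaves $f(w_i,\cdot)$ unchanged for $i\notin I$, and raises it by at least $C_2\eps$ for $i\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{robust}]
1. Choose $r>0$ such that $\hat\Phi_{\bw',\max}$ is injective for all $\bw'\in B_1\times\dots\times B_p$, where $B_i$ is the closed ball of radius $r$ about $w_i$. Equivalently,
\begin{equation}\label{eqnozero}
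\text{if }x\nsim y,\text{ then }D_{x,y}\text{ has no zero on at least one of the balls }B_i.
\end{equation}
With $\kappa$ from Corollary \ref{oscillation} and $C_{\bw}$ from Lemma \ref{raise}, put
\[
\rho=r+\max_i\norm{w_i},\qquad L=\rho\Big(\frac1r+C_{\bw}\Big),\qquad
a=\min\Big(\frac1{2C_{\bw}},\frac{\kappa r}{2L}\Big).
\]
We show that $a$ is a lower Lipschitz constant. If it is not, then by homogeneity there are $x,y$ with
\[
\dis([x],[y])=1,\qquad\eps:=\max_i|D_{x,y}(w_i)|<a.
\]
By \eqref{eqnozero}, after interchanging $x$ and $y$ if necessary, $D_{x,y}>0$ on one of the balls. Lemma \ref{onesided} then gives $D_{x,y}\geq-\rho\eps/r$ on all of them.

Take $y'$ from Lemma \ref{raise}. Then $\dis([x],[y'])\geq1-C_{\bw}\eps>1/2$. By \eqref{equp}, on every ball $B_i$,
\[
D_{x,y'}\geq D_{x,y}-\rho C_{\bw}\eps\geq-L\eps>-\frac{\kappa r}2.
\]
But Corollary \ref{oscillation} gives $\max_{B_i}|D_{x,y'}|\geq\kappa r/2$. Hence $D_{x,y'}$ is positive somewhere on $B_i$. Since $D_{x,y'}(w_i)\leq0$, it has a zero in $B_i$. This holds for every $i$, and $x\nsim y'$, which contradicts \eqref{eqnozero}.

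2. By (S1), the set $\mathcal I$ of those $\bw$ for which $\hat\Phi_{\bw,\max}$ is injective is semialgebraic. By part 1, the windows that are injective but not stable lie in $\mathcal I\setminus\operatorname{int}\mathcal I$. This is a semialgebraic set with empty interior, so (S5) applies.
\end{proof}

\section{Sharpness of the stability results}

The previous section used two hypotheses: that injectivity persists under perturbation, and that $p\geq2c-d_G$. In this section we show that neither can be dropped.

\begin{proof}[Proof of Theorem \ref{sharp}, part 1]
Let $O(2)$ act diagonally on $\R^2\oplus\R^2$. The windows $(e_1,0)$, $(0,e_1)$ and $(e_1,-e_1)$ give
\[
\Phi_{\bw,\max}(x_1,x_2)=\big(\norm{x_1},\norm{x_2},\norm{x_1-x_2}\big).
\]
These three lengths determine the Gram matrix of $x_1,x_2$, and hence the orbit. For $s>0$ take $x=(e_1,-e_1)$ and $y=(e_1+se_2,-e_1+se_2)$. A point of $[x]$ has the form $(u,-u)$ with $\norm u=1$, and its squared distance to $y$ is $2\norm{e_1-u}^2+2s^2$. Thus
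\begin{equation}\label{eqflat}
\dis([x],[y])=\sqrt2\,s,\qquad
\norm{\Phi_{\bw,\max}(x)-\Phi_{\bw,\max}(y)}=\sqrt2\big(\sqrt{1+s^2}-1\big).
\end{equation}
The ratio is at most $s/2$, so there is no lower Lipschitz bound.

Next let the circle act on $\mathbb C^2\oplus\R$ by $(z,t)\mapsto(e^{i\theta}z,t)$. The max filter with window $(\alpha,\beta)$ is $|\alpha^*z|+\beta t$. Hence five windows give
\[
\Phi_{\bw,\max}(z,t)=\big(|z_1|,\ |z_1+iz_2|,\ |z_1-iz_2|,\ |z_2|+t,\ |z_1+z_2|+t\big).
\]
The first three coordinates determine $|z_1|$, $|z_2|$ and $\operatorname{Im}(z_1\bar z_2)$. The fourth then determines $t$, and the fifth determines $\operatorname{Re}(z_1\bar z_2)$. So we recover $zz^*$ and $t$, and the bank is injective. The points $x=((1,s),0)$ and $y=((1,0),s)$ again satisfy \eqref{eqflat}.

Finally, suppose that $d\leq3$. For finite $G$, injective max filter banks are bi-Lipschitz by the main theorem of \cite{BT}. If $G$ is infinite, its identity component is either $SO(d)$ or the group of rotations about an axis of $\R^3$. In the second case $G$ preserves the axis. So, in suitable coordinates, the orbits are the level sets of one of the maps
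\[
\Lambda(x)=\norm x,\qquad
\Lambda(x)=\Big(\sqrt{x_1^2+x_2^2},\,x_3\Big),\qquad
\Lambda(x)=\Big(\sqrt{x_1^2+x_2^2},\,|x_3|\Big).
\]
In each case $f(w,x)=\ip{\Lambda(w)}{\Lambda(x)}$ and $\dis([x],[y])=\norm{\Lambda(x)-\Lambda(y)}$. Therefore $\Phi_{\bw,\max}=A\circ\Lambda$ with $A$ linear. The range of $\Lambda$ has nonempty interior. If the bank is injective, then $A$ is injective, and so it is bounded below.
\end{proof}

\begin{rem}
The first example is a real instance of the instability that Balan and Dock \cite{BD} found for phase retrieval of matrices; our only addition is to recognize it as a max filter bank. The second representation was proposed as a test case in \cite{Q}. There the group is connected, and stability fails near a point with trivial stabilizer.
\end{rem}

\begin{proof}[Proof of Theorem \ref{sharp}, part 2]
Write $\Vc=\R^2\oplus\R^{d-e-2}\oplus\R^e$. Let $G$ consist of the four maps $h=\operatorname{diag}(\sigma I,\tau I,I)$ with $\sigma,\tau=\pm1$. Then $c=d$ and $d_G=e$. Put $x=(e_1,e_1,0)$ and $y=(e_2,e_2,0)$, so that $x\nsim y$. For $h\in G$ define
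\[
Z_h=\big\{w=(\alpha,\beta,\zeta):\ \alpha_1,\ \beta_1,\ \sigma\alpha_2,\ \tau\beta_2>0,\ \ \ip w{x-hy}=0\big\}.
\]
This is an open subset of the hyperplane $(x-hy)^\perp$, and it contains $x+hy$. If $w\in Z_h$, then $D_{x',y'}(w')=\ip{w'}{x'-hy'}$ for all $(w',x',y')$ near $(w,x,y)$. In particular $D_{x,y}(w)=0$, and the differential in $(x',y')$ is the functional
\[
\lambda_{w,h}(\xi,\eta)=\ip w{\xi-h\eta}.
\]

Suppose that $\lambda_{w,h}(\xi,\eta)=0$ for all $h\in G$ and $w\in Z_h$. Then $\xi-h\eta=t_h(x-hy)$ for some scalars $t_h$. The first block of this equation shows that $t_h$ does not depend on $\tau$, and the second that it does not depend on $\sigma$. So $t_h=t$ is constant, and $\xi-tx=h(\eta-ty)$ for all $h$. This means that $(\xi,\eta)=t(x,y)+(v,v)$ with $v\in V_G$. The common kernel of the functionals thus has dimension at most $d_G+1$.

We can therefore choose $p=2d-d_G-1$ windows $w_i\in Z_{h_i}$ whose functionals are linearly independent. By the implicit function theorem, for every $\bw'$ near $\bw$ the $p$ equations $D_{x',y'}(w_i')=0$ have a solution $(x',y')$ near $(x,y)$. Such a solution satisfies $x'\nsim y'$, so $\hat\Phi_{\bw',\max}$ is not injective.
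\end{proof}

\section{Distortion using Gaussian windows}

In this section $G$ is finite of order $N$. The intervals of monotonicity that appear in Lemma \ref{variation} can now be counted explicitly. We count them along the Gaussian rotation of Maurey and Pisier \cite{P}, which gives an estimate that does not depend on $d$.

\begin{lem}\label{smallball}
If $w$ is a standard Gaussian vector and $\dis([x],[y])=1$, then $\mathbb P(|D_{x,y}(w)|\leq\eps)\leq3N\eps$ for all $\eps>0$.
\end{lem}

\begin{proof}
Let $w'$ be an independent copy of $w$. Put $w_\theta=w\cos\theta+w'\sin\theta$ and $\psi(\theta)=D_{x,y}(w_\theta)$. The function $\theta\mapsto f(w_\theta,x)$ is the support function of the convex hull of the $N$ planar points $(\ip{gw}x,\ip{gw'}x)$. So it has at most $N$ break points on the circle, and the same holds for $y$. Hence the circle splits into at most $2N$ arcs, on each of which $\psi$ is a linear combination of $\cos\theta$ and $\sin\theta$. Each of these splits into at most three arcs on which $\psi$ is monotone. It follows that
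\[
\int_0^{2\pi}\mathbf 1_{\{|\psi(\theta)|\leq\eps\}}|\psi'(\theta)|\,d\theta\leq6N\cdot2\eps.
\]
For fixed $\theta$, the vectors $w_\theta$ and $\dot w_\theta=dw_\theta/d\theta$ are independent standard Gaussians, and almost surely $\psi'(\theta)=\ip{\nabla D_{x,y}(w_\theta)}{\dot w_\theta}$. By \eqref{eqgrad}, the conditional expectation of $|\psi'(\theta)|$ given $w_\theta$ is at least $\sqrt{2/\pi}$. Taking expectations, we get
\[
2\pi\sqrt{2/\pi}\;\mathbb P(|D_{x,y}(w)|\leq\eps)\leq12N\eps.
\]
Since $2\pi\sqrt{2/\pi}>4$, the lemma follows.
\end{proof}

To make this estimate uniform in $x$ and $y$ we follow the small-ball method of \cite{KM}. Let $\mathcal A$ be the family of sets $\{w:|D_{x,y}(w)|>1\}$ with $x,y\in\Vc$.

\begin{lem}\label{vc}
The VC dimension of $\mathcal A$ is at most $C_0d\log(eN)$, where $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
Put $\delta=2d+1$, and suppose that $u_1,\dots,u_n$ are shattered, with $n\geq\delta$. Whether $|D_{x,y}(u_k)|>1$ is determined by which of the inequalities
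\[
\pm\big(\ip{gu_k}x-\ip{hu_k}y\big)>1,\qquad g,h\in G,
\]
hold. Altogether, these inequalities record which of at most $2nN^2$ fixed points of $\R^{2d}$ lie in a half-space determined by $(x,y)$. Half-spaces of $\R^{2d}$ have VC dimension $\delta$, so the Sauer--Shelah lemma gives $2^n\leq(2enN^2/\delta)^\delta$. Thus $s=n/\delta$ satisfies $2^s\leq2eN^2s$, which forces $s=O(\log(eN))$.
\end{proof}

We use three standard results.
\begin{itemize}
\item For $p$ independent identically distributed samples and a family of sets of VC dimension at most $v$, let $X$ be the largest deviation between empirical frequency and probability. Then $\mathbb EX\leq C_1\sqrt{v/p}$ with $C_1$ absolute \cite[\S8.3]{V}.
\item By the bounded differences inequality, $\mathbb P(X>\mathbb EX+t)\leq e^{-2pt^2}$.
\item A $d\times p$ standard Gaussian matrix has operator norm greater than $\sqrt p+\sqrt d+t$ with probability at most $e^{-t^2/2}$ \cite[Theorem II.13]{DS}.
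\end{itemize}

\begin{proof}[Proof of Theorem \ref{gauss}]
1. Apply the first two results to $\mathcal A$. If $C$ is large enough, Lemma \ref{vc} gives $\mathbb EX\leq1/8$. Hence $X\leq1/4$ with probability at least $1-e^{-p/32}$. Assume that this event occurs, and let $\dis([x],[y])=1$. By homogeneity the set $\{w:|D_{x,y}(w)|>1/(6N)\}$ belongs to $\mathcal A$. By Lemma \ref{smallball} it has probability at least $1/2$. So it contains at least $p/4$ of the windows, and
\[
\norm{\Phi_{\bw,\max}(x)-\Phi_{\bw,\max}(y)}\geq\frac{\sqrt{p/4}}{6N}=\frac{\sqrt p}{12N}.
\]

For the upper bound we start, as in \cite{MQ}, from the Lipschitz constant
\[
\max_{g_1,\dots,g_p\in G}\big\lVert[g_1w_1\,|\cdots|\,g_pw_p]\big\rVert_{\mathrm{op}},
\]
which follows from \eqref{equp}. Each of these $N^p$ matrices is standard Gaussian. Take $t=\sqrt{2p\log(eN)}$ and note that $p\geq d$. Outside an event of probability at most $N^pe^{-t^2/2}=e^{-p}$, the maximum is at most $2\sqrt p+t\leq4\sqrt{p\log(eN)}$.

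2. Let $a_p$ and $b_p$ be the optimal lower and upper Lipschitz constants. Testing the pair $(e_1,0)$ and using the strong law of large numbers, we get almost surely
\[
\liminf_{p\to\infty}\frac{b_p^2}p\geq\mathbb E\Big(\max_{k\in[N]}\ip{w_1}{e_k}\Big)^2\geq c_0\log N,
\]
with $c_0>0$ absolute.

The vectors $(\cos\frac{2\pi k}N)_k$ and $(\sin\frac{2\pi k}N)_k$ span a plane on which $G$ acts by rotations through the multiples of $2\pi/N$. Let $P$ be the orthogonal projection on this plane, and let $x,y$ be unit vectors in it at angle $\pi/N$. Then $\dis([x],[y])=2\sin\frac\pi{2N}$. Both $f(w,x)$ and $f(w,y)$ lie between $\cos\frac\pi N\,\norm{Pw}$ and $\norm{Pw}$, so $|D_{x,y}(w)|\leq2\sin^2\frac\pi{2N}\,\norm{Pw}$. Hence, almost surely,
\[
\limsup_{p\to\infty}\frac{a_p^2}p\leq\sin^2\frac\pi{2N}\;\mathbb E\norm{Pw_1}^2\leq\frac{\pi^2}{2N^2}.
\]
The two estimates give the claimed bound on $b_p/a_p$.
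\end{proof}

\section{Dimension reduction and universality}

For finite groups, Corollary \ref{conseq} is proved in \cite{BT}. Once stability is known for compact groups, the usual generic projection argument gives part 1, and the extension arguments of \cite{BT} give part 2.

\begin{proof}[Proof of Corollary \ref{conseq}]
1. Put $q=2c-d_G$, and let $E\subset\R^m$ be the closure of the set of difference quotients in Lemma \ref{pairs}. Since $\hat\Phi_{\bw,S}$ is bi-Lipschitz, $E$ is compact and $0\notin E$. By Lemma \ref{pairs} and (S6), $\dim E\leq q-1$. For each $u\in E$, the maps $\ell$ with $\ell(u)=0$ form a subspace of dimension $qm-q$. So the semialgebraic set $\{(u,\ell):u\in E,\ \ell(u)=0\}$ has dimension at most $qm-1$. By (S5) and (S6), a generic $\ell$ has no zero on $E$. Then $\min_E\norm{\ell(u)}>0$ and $\max_E\norm{\ell(u)}$ are lower and upper Lipschitz constants of $\ell\circ\hat\Phi_{\bw,S}$.

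2. Let $Y=\Phi_{\bw,S}(\Vc)$, and define $T=F\circ\hat\Phi_{\bw,S}^{-1}$ on $Y$. If $F$ is Lipschitz, then $\Lip(T)\leq\Lip(F)/a$. By Kirszbraun's theorem \cite{K}, a Lipschitz map from a subset of a Hilbert space into a Hilbert space extends to the whole space with the same constant. If $F$ is only continuous, then so is $T$, and $Y$ is closed because it is a bi-Lipschitz image of the complete space $\hat\Vc$. By Dugundji's theorem \cite{D}, a continuous map from a closed subset of a metric space into a locally convex space has a continuous extension to the whole space.
\end{proof}

\end{document}
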